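# Quantum transport in a driven disordered ring: exact kinetic limit and infinitely many noise-induced current reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle on a disordered ring, driven by a plane wave whose quadratures are a harmonic noise and its delayed copy. Makarov and Kon'kov found numerically that such a wave reverses the current it creates, and explained this with an approximate master equation. We treat the full Schrödinger equation, with disorder and driving of any fixed strength. For Diophantine delays, the time-averaged density matrix approaches, in trace norm, the solution of an explicit master equation that does not contain the disorder. For almost every delay the current reverses infinitely often, at least $c\log T$ times up to time $T$, and its swings grow with the sharp exponent $1/7$. The directions, heights and times of these swings follow from the continued fraction of the delay.

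## 1 Introduction

Cold atoms in modulated optical lattices acquire a directed current when the driving breaks suitable space-time symmetries [1]. In Hamiltonian ratchets this current may grow without bound, and it may change sign when a parameter is varied [2,3]. It can also change sign in the course of time, with all parameters fixed.

Makarov and Kon'kov proposed a ratchet driven by a fluctuating plane wave [4] and then placed it in a disordered potential [5]. In their simulations the wave first drags the atoms along, after which the current turns back. They attributed this to inhomogeneous diffusion in momentum. Their argument uses a golden-rule master equation from which the disorder has been removed. Numerical solutions of that equation showed further reversals at rapidly growing intervals. It was left open whether the equation describes the quantum dynamics and whether the reversals ever stop.

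Rigorous work on noisy Schrödinger equations has mostly concerned heating. Pillet [6] introduced a semigroup description of Markovian potentials. Erdoğan, Killip and Schlag [7] found the rate of energy growth on a circle at small coupling, and Nersesyan [8] derived unbounded growth from controllability. For classical chains, weak bonds are known to cause subdiffusion [9]. Thomas, Banerjee and Mishra [10] recently described trapping between near-zeros of quasiperiodic rates in dephased lattices. Dolgopyat, Fayad and Saprykina [11] proved that the drift oscillates for generic walks in Liouville quasiperiodic environments. These works do not determine the sign of the current in the ratchet of [4,5].

Here we settle both questions for a ring of any length and almost every delay. No weak-coupling limit is taken, and the disorder is retained. The model and the momentum-diffusion picture come from [4,5]. We also adapt several established tools: high-energy normal forms [12], perturbed test functions [13], the duality criterion for mean ergodicity [14], and a controllability argument in the spirit of [8].

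Section 2 defines the model. Section 3 states the results, and Section 4 proves them by analysing the motion in momentum space. Section 5 summarizes the conclusions and their limits.

## 2 Model description

### 2.1 Time-independent part

The particle moves on a ring of length $2\pi N$, with $N\ge1$ an integer, according to

$$
i\partial_t\Psi=H(t)\Psi,\qquad H(t)=H_0+U(x)+\varepsilon V(x,t),\qquad H_0=\hat p^2/2. \tag{1}
$$

The mass and $\hbar$ equal one. Any other $\hbar$ is removed by rescaling time, which replaces the delay $\tau$ below by $\hbar\tau$ and rescales the remaining parameters. Momenta belong to $N^{-1}\mathbb Z$, and we write $p_+=1+|p|$.

The potential $U$ is a real trigonometric polynomial of zero mean and arbitrary amplitude. We take $2\pi N$ to be the least common period of $U$ and $V$. Thus the wavenumbers of $U$, together with 1, generate $N^{-1}\mathbb Z$. Examples are the speckle potential of [5] with its wavenumbers fitted to the ring and, for $N=1$, the lattice of [4] or $U=0$.

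The initial state is smooth, normalized and non-random. With $\mathbb E$ denoting the noise average, the density matrix and the current are

$$
\rho(t)=\mathbb E\,|\Psi(t)\rangle\langle\Psi(t)|,\qquad J(T)=\frac1T\int_0^T\operatorname{Tr}[\hat p\,\rho(t)]\,dt .
$$

The product $TJ(T)$ is the mean displacement along the ring.

### 2.2 Time-dependent perturbation

As in [5], the driving is

$$
V=f(t)\sin x+f(t+\tau)\cos x,\qquad \ddot f+\Gamma\dot f+\omega_0^2f=\sqrt{2\Gamma}\,\xi(t).
$$

Here $\xi$ is white noise, $f$ is stationary, $\Gamma,\omega_0,\tau>0$ and $\varepsilon\ne0$. The choice $\tau=\pi/(2\omega_0)$ of [5] is allowed but not required. We put

$$
\alpha=\tau/2\pi,\qquad D=\varepsilon^2\Gamma .
$$

Let $\kappa(r)$ be the impulse response of the noise oscillator. It vanishes for $r\le0$, and $\dot\kappa(0+)=\sqrt{2\Gamma}$. Then $\varepsilon V=ge^{ix}+g^*e^{-ix}$, where

$$
g(t)=\int_{-\infty}^t\varphi(t-r)\,dw(r),\qquad \varphi(r)=\frac\varepsilon2\,[\kappa(r)-i\kappa(r-\tau)].
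$$

The filtration $\mathcal F_t$ of the Wiener process $w$ is generated by $f(s)$, $s\le t+\tau$.

The transition $p\leftrightarrow p+1$ has frequency $\omega=p+1/2$, which we use to label this bond. With $\hat\varphi(\omega)=\int e^{i\omega r}\varphi(r)\,dr$, its golden-rule rate is

$$
|\hat\varphi(\omega)|^2=\frac{D(1+\sin\omega\tau)}{(\omega^2-\omega_0^2)^2+\Gamma^2\omega^2}=D\,G(\omega)\,[1+O(\omega_+^{-2})],\qquad G(\omega)=\frac{1+\sin\omega\tau}{1+\omega^4}. \tag{2}
$$

The rate in [5] contains $5/4\pm\sin\omega\tau$ in place of $1+\sin\omega\tau$, because a factor $1/2$ is dropped when the two matrix elements are added. The difference matters, since the correct factor has zeros. If $\|y\|$ denotes the distance from a number $y$ to the nearest integer, then

$$
G(\omega)\asymp\omega_+^{-4}\,\delta(\omega)^2,\qquad \delta(\omega)=\|\alpha\omega+1/4\| . \tag{3}
$$

## 3 Long-time transport

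### 3.1 Transport for Diophantine delay: kinetic regime

The bonds $p\leftrightarrow p+1$ form $N$ separate ladders. Give them the rates $G(\omega)$, and join the site $0$ to each of $1/N,\dots,(N-1)/N$ by a link of rate 1. The result is a tree with $2N$ infinite arms. Its master equation is

$$
\partial_tu_t=\Lambda u_t,\qquad \Lambda u(p)=\sum_{p'\sim p}G_{pp'}\,[u(p')-u(p)],\qquad u_0=e_0,
$$

where $e_0$ is the unit mass at $p=0$. We identify functions of $p$ with diagonal operators, and $\|\cdot\|_1$ is the trace norm.

Assume that, for some $c>0$,

$$
\|j\alpha\|\ge c\,j^{-9/8}\qquad(j=1,2,\dots). \tag{4}
$$

This holds for almost every $\alpha$.

**Theorem 1.** *Under (4),*

$$
\lim_{T\to\infty}\Big\|\frac1T\int_0^T[\rho(t)-u_{Dt}]\,dt\Big\|_1=0 .
$$

The limit does not involve $U$, $\omega_0$ or the initial state. The amplitude and bandwidth of the driving enter only through the time scale $1/(\varepsilon^2\Gamma)$.

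### 3.2 Transport for typical delay: onset of repeated reversals

Call a continued-fraction convergent $P/q$ of $\alpha$ *resonant* if $2N$ divides $P$. Then $q$ is odd, and we define

$$
R=|q\alpha-P|^{-1},\qquad \sigma=(-1)^{(q-1)/2}\operatorname{sgn}(q\alpha-P).
$$

**Theorem 2.** *Assume (4). For a resonant convergent, and for any $M\ge1$ and $T$ such that*

$$
MqR^6\le DT\le R^7/M, \tag{5}
$$

*the current satisfies*

$$
\Big|\frac{J(T)}R-\frac\sigma4\Big|\le C_NM^{-2/15}+o(1).
$$

*The constant $C_N$ depends only on $N$. The last term tends to zero as $q\to\infty$, uniformly in $M$ and $T$.*

On such a plateau the particle is trapped between weak bonds near $p=-\sigma R/4$ and $p=3\sigma R/4$, and it fills that interval uniformly. Plateaus of both signs keep appearing.

**Theorem 3.** *For almost every $\tau>0$, the following hold for all $N$, $U$, $\varepsilon$, $\Gamma$, $\omega_0$ and initial states allowed in Section 2.*

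1. $\limsup_{T\to\infty}T^{-1/7}J(T)=+\infty$ *and* $\liminf_{T\to\infty}T^{-1/7}J(T)=-\infty$.
2. $|J(T)|\le T^{1/7+o(1)}$.
3. *For some $c>0$ and all large $T$, the current changes sign at least $c\log T$ times in $[0,T]$.*

The mean displacement therefore makes excursions of size $T^{8/7+o(1)}$ in both directions.

## 4 Dynamics in the momentum space

At high momentum we transform (1) into a stochastic equation with known coefficients. At low momentum the dynamics is not perturbative, but we need only that it erases memory. Constants $C,c$ may depend on the model and on the initial state. We write $W=U+\varepsilon V$.

### 4.1 Random band matrices

By a *process* we mean a finite sum of multiple Wiener integrals,

$$
b(t)=b_0+\sum_{j\ge1}\int b_j(t-r_1,\dots,t-r_j)\,dw(r_1)\cdots dw(r_j),
$$

with symmetric kernels supported in $[0,\infty)^j$. Fix $\gamma>0$ below the decay rate of $\kappa$. The *size* of $b$ is the least $C$ such that $|b_j(r)|\le Ce^{-\gamma(r_1+\dots+r_j)}$ for all $j\ge0$. The product formula and the moment bounds for Wiener integrals [15] show that, at bounded degree, sizes multiply up to a constant and control every moment.

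Matrices below are banded in the momentum basis, and their entries are processes of bounded degree. We write $B=O(e)$ if $B_{pp'}$ has size at most $Ce(p)$. In that case

$$
\mathbb E\|B\|_1\le C\sum_pe(p),\qquad \mathbb E\|B\|\le C\Big(\sum_pe(p)^2\Big)^{1/2}. \tag{6}
$$

The class $O(p_+^{-n})$ is denoted by $\mathcal O_n$. Itô differentials are written $dB=B'dt+B^\bullet dw$.

Let $\omega_{pp'}=(p^2-p'^2)/2$. Within a band, $|\omega_{pp'}|\ge cp_+$ for all but finitely many off-diagonal entries. Those exceptions form a matrix belonging to every $\mathcal O_n$, so they can be put into remainders.

Define $S=\mathcal IK$ by

$$
S_{pp'}(t)=\frac{i\,\mathbb EK_{pp'}}{\omega_{pp'}}+\int_0^\infty e^{i\omega_{pp'}s}\,\mathbb E\big[K_{pp'}(t+s)-\mathbb EK_{pp'}\,\big|\,\mathcal F_t\big]\,ds,
$$

omitting the first term when $\omega_{pp'}=0$. This operation preserves Hermiticity. It replaces a kernel $b_j$ by $\int_0^\infty e^{i\omega_{pp'}s}b_j(r_1+s,\dots,r_j+s)\,ds$. Differentiation gives

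$$
S'+i[H_0,S]=-K+\overline K, \tag{7}
$$

where $\overline K$ consists of the entries of $\mathbb EK$ with $\omega_{pp'}=0$. The kernels of $S^\bullet$ are those of $S$, multiplied by $j$, with one argument set to zero. Hence $S$ and $S^\bullet$ obey the same bound as $K$.

Off the diagonal, an extra factor $p_+^{-1}$ is gained in two cases:

- **(a)** for the mean $\mathbb EK$, by definition;
- **(b)** for a kernel that, along each line $r+s(1,\dots,1)$, equals $e^{-i\nu s}$ times a function of bounded variation, with $|\omega_{pp'}-\nu|\ge cp_+$.

In (b) the variation is required to obey the same bound as the kernel, and the gain follows by integrating by parts.

### 4.2 Normal form at high momentum

Let $A_0\in\mathcal O_2$ be the non-random Hermitian matrix whose only entries are $(A_0)_{p+1,p}=\hat\varphi(p+1/2)$ and their conjugates.

**Lemma 1.** *There are $\Omega\in1+\mathcal O_1$, a Hermitian $A\in A_0+\mathcal O_4$ and a real diagonal $\Delta\in\mathcal O_2$ such that $\Phi=\Omega\Psi$ satisfies*

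$$
d\Phi=-\big(iH_0+i\Delta+\tfrac12A^2\big)\Phi\,dt-iA\Phi\,dw+\mathcal O_8\Psi\,dt+\mathcal O_8\Psi\,dw. \tag{8}
$$

*The matrix $\Omega^*\Omega-1$ and its Itô coefficients belong to $\mathcal O_{10}$.*

*Proof.* Consider (8) with a general Hermitian $K$ in place of $\Delta$. Equation (1) is the case $K=W$, $A=0$. For Hermitian $S\in\mathcal O_1$, put

$$
\mathcal MY=\int_0^1e^{-isS}Ye^{isS}\,ds=Y-\tfrac i2[S,Y]+\cdots .
$$

By Itô's formula, $e^{-iS}\Phi$ obeys an equation of the same form, with

$$
\begin{aligned}
A^{\rm new}&=e^{-iS}Ae^{iS}+\mathcal MS^\bullet,\\
K^{\rm new}&=e^{-iS}Ke^{iS}+\mathcal M\big(S'+i[H_0,S]\big)-\tfrac i2\big[\mathcal MS^\bullet,\,e^{-iS}Ae^{iS}\big]+\Xi .
\end{aligned}
$$

Here $\Xi$ is half the derivative of $\mathcal MS^\bullet$ with respect to $S$ in the direction $S^\bullet$. Since $[S^\bullet,S^\bullet]=0$, each term of $\Xi$ contains $S^\bullet$ twice and $S$ at least once.

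We cut all series at a fixed high order. This keeps the matrices banded and contributes only to the stated remainders. The matrix $\Omega$ is the product of five such truncated exponentials.

*Step 1.* Take $S_{pp'}=iW_{pp'}/\omega_{pp'}$. Since $g$ is differentiable, $S^\bullet=0$. Put $K_1=S'$, so that $(K_1)_{p+1,p}=i\dot g/\omega$ with $\omega=p+1/2$.

Along each diagonal, the entries of $W$, $S$ and $K_1$ are rational functions of $p$. The leading terms in a commutator of such matrices cancel, which gains one power of $p_+^{-1}$. Therefore

$$
K^{\rm new}=K_1+K_2-\tfrac i2[S,K_1]+\mathcal O_4,\qquad K_2=-\tfrac i2[S,W]\in\mathcal O_2,\qquad [S,K_1]\in\mathcal O_3 .
$$

*Step 2.* The entries of $K_2$ involve $g$ but not $\dot g$. Take $S_{pp'}=i(K_2)_{pp'}/\omega_{pp'}$ off the diagonal. Then $S^\bullet=0$ and $S,S'\in\mathcal O_3$. We obtain

$$
K=K_1+\Delta+K_3+\mathcal O_4,\qquad A=0.
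$$

Here $\Delta\in\mathcal O_2$ is diagonal, and $K_3\in\mathcal O_3$ is polynomial in $g$, $\dot g$ and their conjugates.

*Step 3.* Take $S=\mathcal IK_1$. Two integrations by parts show that the kernel of $S_{p+1,p}$ is

$$
\frac i\omega\int_0^\infty e^{i\omega s}\dot\varphi(r+s)\,ds=-\frac{\dot\varphi(r)+b\,e^{i\omega(\tau-r)}\mathbf 1_{r<\tau}}{\omega^2}+O(|\omega|^{-3}e^{-\gamma r}), \tag{9}
$$

where $b$ is the jump of $\dot\varphi$ at $\tau$. Thus $S\in\mathcal O_2$. At $r=0$ the left side equals $\hat\varphi(\omega)$, because $\varphi(0)=0$. Hence $S^\bullet=A_0$, up to finitely many entries, and

$$
A=A_0+\mathcal O_4,\qquad K=\Delta+K_3-\tfrac i2[S,K_1]+\mathcal O_4 .
$$

*Step 4.* Apply $\mathcal I$ to the off-diagonal part of this $K$. We claim that the result and its martingale coefficient lie in $\mathcal O_4$. The means are covered by (a).

The kernels of $K_3$ are combinations of products of $\varphi$, $\dot\varphi$ and their conjugates, so (b) applies with $\nu=0$. The off-diagonal entries of $[S,K_1]$ are those at $(p+2,p)$ and their conjugates, with frequency $2p+2$. By (9), their kernels are, up to $\mathcal O_4$, sums of terms covered by (b) with $\nu=0$, $p+1/2$ or $p+3/2$. This proves the claim.

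The transformation leaves $A\in A_0+\mathcal O_4$. It makes $K$ a diagonal matrix in $\mathcal O_2$ plus a term in $\mathcal O_6$.

*Step 5.* Apply $\mathcal I$ once more to the off-diagonal part. Now $S,S^\bullet\in\mathcal O_6$. Their commutators with $K,A\in\mathcal O_2$ lie in $\mathcal O_8$, which gives (8). ∎

### 4.3 Dressed populations

Let $\mathcal U_t$ be the propagator of (1). For an $\mathcal F_0$-measurable operator $Y$, let $Y(t)$ be its time shift, and set

$$
\mathcal P_tY=\mathbb E[\,\mathcal U_t^*Y(t)\,\mathcal U_t\mid\mathcal F_0],\qquad \mathcal LY=Y'+i[H,Y].
$$

The $\mathcal P_t$ form a contraction semigroup on the space $\mathcal B$ with norm $\mathbb E\|Y\|_1$, and they preserve $\mathbb E\operatorname{Tr}Y$. For finite matrices with Itô differentials,

$$
\mathcal P_tY-Y=\int_0^t\mathcal P_s\mathcal LY\,ds. \tag{10}
$$

Given a function $u$ and any constant $z$, let $m_0(p)$, $m_1(p)$ and $m_2(p)$ be the respective maxima of

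$$
|u-z|,\qquad G^{1/2}|\nabla u|,\qquad|\Lambda u|
$$

within a fixed, sufficiently large distance of $p$. Here $\nabla u$ is the difference across a ladder bond.

**Lemma 2.** *There is a linear map $u\mapsto\tilde u$ with $\tilde1=1$ such that*

$$
\tilde u-u=O(p_+^{-1}m_0),\qquad \mathcal L\tilde u-D\Lambda u=O\big(p_+^{-8}m_0+p_+^{-4}m_1+p_+^{-1}m_2\big). \tag{11}
$$

*Each entry of $\tilde u$ depends only on nearby values of $u$.*

*Proof.* Once $\tilde1=1$ is known, it suffices to treat $z=0$. By (8),

$$
\mathcal L(\Omega^*Y\Omega)=\Omega^*\Big(Y'+i[H_0+\Delta,Y]-\tfrac12[A,[A,Y]]+i[A,Y^\bullet]\Big)\Omega, \tag{12}
$$

up to $p_+^{-8}$ times the local sizes of $Y$ and $Y^\bullet$.

Write $A=A_0+A_1$, and choose

$$
Y=u+Y_1,\qquad Y_1=\mathcal IF,\qquad F=-\tfrac12[A_0,[A,u]].
$$

We have $[A_0,u]=O(m_1)$ and $[A_1,u]=O(p_+^{-4}m_0)$. The part of $F$ containing $A_0$ twice is non-random, so (a) gives

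$$
Y_1,\ Y_1^\bullet=O(p_+^{-3}m_1+p_+^{-6}m_0).
$$

By (7), the bracket in (12) equals $\overline F-\frac12[A_1,[A,u]]$ plus products of $Y_1$ or $Y_1^\bullet$ with $\Delta$ or $A$. Everything except $\overline F$ is $O(p_+^{-4}m_1+p_+^{-8}m_0)$. The diagonal of $\overline F$ is

$$
\overline F_{pp}=\sum_{p'=p\pm1}\operatorname{Re}\big[(A_0)_{pp'}\,\mathbb EA_{p'p}\big]\,[u(p')-u(p)].
$$

By (2), $\overline F$ equals $D\Lambda u$ with an error of the same order. The central links and the finitely many off-diagonal entries of $\overline F$ are absorbed in $p_+^{-8}m_0$. Conjugating $\Lambda u$ by $\Omega$ adds $O(p_+^{-1}m_2)$.

Finally, set

$$
\tilde u=\Omega^*Y\Omega-\tfrac12\big[(\Omega^*\Omega-1)u+u(\Omega^*\Omega-1)\big].
$$

The subtracted term ensures $\tilde1=1$ and fits within both bounds. ∎

By (6) and continuity, (10) holds for $Y=\tilde u$ whenever $u\in\ell^1$.

### 4.4 Loss of memory

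Let $\mathcal R_\lambda=\lambda\int_0^\infty e^{-\lambda t}\mathcal P_t\,dt$.

**Lemma 3.** *If $Y\in\mathcal B$ and $\mathbb E\operatorname{Tr}Y=0$, then $\mathcal R_\lambda Y\to0$ in $\mathcal B$ as $\lambda\to0$.*

*Proof.* The contractions $\mathcal R_\lambda$ tend to zero on the closed span of all elements $\mathcal P_tY-Y$. By the Hahn–Banach theorem, it suffices to show that every continuous functional vanishing on this span is a multiple of $\mathbb E\operatorname{Tr}$.

Such a functional is $Y\mapsto\mathbb E\operatorname{Tr}(Z_0Y)$, with $Z_0$ bounded and $\mathcal F_0$-measurable. Its invariance means that the time shifts of $Z_0$ satisfy $Z_t=\mathcal U_tZ_0\,\mathcal U_t^*$. We may take $Z_0$ Hermitian, and must show that it is a constant scalar.

*Removing the remote past.* Let $\mathcal G_t$ be generated by $f(s)$, $s\ge t$, and put $\bar Z_t=\mathbb E[Z_t|\mathcal G_t]$. By the Markov property of $(f,\dot f)$, this depends only on $f$ restricted to $[t,t+\tau]$. Since $\mathcal U_t$ is $\mathcal G_0$-measurable,

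$$
\bar Z_t=\mathbb E[\,\mathcal U_t\bar Z_0\,\mathcal U_t^*\mid\mathcal G_t].
$$

Take the cutoff $\chi_n(p)=\min\{1,\max\{0,2-|p|/n\}\}$, and put $X_{pp'}=-[W,\chi_n]_{pp'}/\omega_{pp'}$. Both $X$ and $\mathcal L(\chi_n+X)=X'+i[W,X]$ have $O(n)$ entries of size $O(n^{-2})$. Integrating along each noise path gives

$$
\mathbb E\|\mathcal U_t^*\chi_n\,\mathcal U_t-\chi_n\|_1\le C(1+t)/n .
$$

Orthogonality of conditional expectation and stationarity now yield

$$
\mathbb E\operatorname{Tr}\big[\chi_n(\mathcal U_t\bar Z_0\,\mathcal U_t^*-\bar Z_t)^2\big]=\mathbb E\operatorname{Tr}\big[(\mathcal U_t^*\chi_n\,\mathcal U_t-\chi_n)\bar Z_0^2\big]\to0 .
$$

Since $\chi_n\uparrow1$, we conclude that

$$
\bar Z_t=\mathcal U_t\bar Z_0\,\mathcal U_t^*\quad\text{almost surely}. \tag{13}
$$

*Varying the noise.* Use (13) at time $6\tau$. Adding to $f$ a smooth function supported in $(\tau,6\tau)$ changes neither $\bar Z_0$ nor $\bar Z_{6\tau}$. By the Cameron–Martin theorem, it also preserves null sets. The propagator is norm-continuous in $f\in L^1$. Hence, for almost every path, (13) remains true when $f$ is replaced on $(\tau,6\tau)$ by any integrable function. Taking strong limits, we may replace it by a sum of delta pulses located in $(2\tau,5\tau)$.

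Put $H_U=H_0+U$, and let $\mathsf s_t$ and $\mathsf c_t$ be $\sin x$ and $\cos x$ in the Heisenberg picture of $H_U$. A pulse at time $t$ produces a cosine kick at $t-\tau$ and a sine kick at $t$. Comparing evolutions with and without pulses shows that one fixed unitary conjugate $Z^\circ$ of $\bar Z_0$ commutes with every resulting product of kicks.

Let $\mathcal A$ be the commutant of $Z^\circ$, a weakly closed $*$-algebra. For $t\in(2\tau,4\tau)$ and small $\eta>0$, pulses at $t$ and $t+\tau-\eta$ give

$$
E(a,b)=e^{-ia\mathsf s_{t+\tau-\eta}}\,e^{-ib\mathsf s_t}\,e^{-ia\mathsf c_{t-\eta}}\,e^{-ib\mathsf c_{t-\tau}}\in\mathcal A
$$

for all real $a,b$. Differentiating $E(a,0)^*E(a,b)$ at $b=0$, we find

$$
e^{ia\mathsf c_{t-\eta}}\,\mathsf s_t\,e^{-ia\mathsf c_{t-\eta}}+\mathsf c_{t-\tau}\in\mathcal A. \tag{14}
$$

Up to a conjugation independent of $a$, the first term is $e^{ia\cos x}\mathsf s_\eta e^{-ia\cos x}$. Moreover,

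$$
\|\mathsf s_\eta-\sin(x+\eta\hat p)\|\le2\eta\|U\|_\infty .
$$

Conjugation by $e^{ia\cos x}$ multiplies $e^{\pm i(x+\eta\hat p)}$ by $e^{ia[\cos x-\cos(x\pm\eta)]}$, which tends weakly to zero as $a\to\infty$. So $\mathsf c_{t-\tau}$ lies within $2\eta\|U\|_\infty$ of $\mathcal A$. Letting $\eta\to0$ gives $\mathsf c_{t-\tau}\in\mathcal A$. Then (14) with $a=0$ gives $\mathsf s_t\in\mathcal A$.

Consequently $Z^t=e^{-itH_U}Z^\circ e^{itH_U}$ commutes with $e^{ix}$ for all $t\in(2\tau,3\tau)$. Differentiating matrix elements in $t$ shows that it also commutes with $[H_U,e^{ix}]=e^{ix}(\hat p+1/2)$. Thus $Z^t$ is diagonal, with entries invariant under $p\to p+1$.

Differentiating its vanishing off-diagonal entries gives $[U,Z^t]=0$. Its diagonal entries are therefore invariant under shifts by every wavenumber of $U$. These shifts and 1 generate $N^{-1}\mathbb Z$, so $\bar Z_0$ is a scalar.

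By (13) and ergodicity of $f$, this scalar is a constant $z$. Then $\mathbb E[Z_0|\mathcal G_{-t}]=z$ for every $t>0$, and martingale convergence gives $Z_0=z$. ∎

### 4.5 Kinetic limit: proof of Theorem 1

For $j=2N\omega\in\mathbb Z$ we have $8N\delta(\omega)\ge\|4j\alpha\|$. By (4), the points $4j\alpha$ with $|j|\le n$ are at least $cn^{-9/8}$ apart modulo 1. Hence $\sum_{|\omega|\le n}\delta^{-2}\le Cn^{9/4}$. Summing over dyadic ranges and using (3), we obtain

$$
\sum_\omega\omega_+^{-13/2}\,G(\omega)^{-1}<\infty. \tag{15}
$$

Consider the probability vector $\mu_\lambda=\lambda(\lambda-\Lambda)^{-1}e_0$. Sum its defining equation over the part of the tree beyond a given bond. This shows that $\mu_\lambda$ decreases away from $0$ and that

$$
G\,|\nabla\mu_\lambda|=\lambda\sum_{\text{beyond the bond}}\mu_\lambda\le\lambda. \tag{16}
$$

The same holds on the central links. Thus $\mu_\lambda(p)-\mu_\lambda(0)\to0$ for each $p$, and normalization forces $\max\mu_\lambda\to0$. Lemma 2 with $z=0$ gives $\tilde\mu_\lambda-\mu_\lambda\to0$ in $\mathcal B$.

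Set $v=\mu_\lambda/(D\lambda)$ and

$$
Y_\lambda=(D\lambda-\mathcal L)\tilde v=e_0+(\tilde\mu_\lambda-\mu_\lambda)-(\mathcal L\tilde v-D\Lambda v).
$$

By (10), $\mathcal R_{D\lambda}Y_\lambda=\tilde\mu_\lambda$. In particular, $\mathbb E\operatorname{Tr}Y_\lambda\to1$.

We claim that the family $Y_\lambda$ is relatively compact in $\mathcal B$. Apply (11) to $v$ with $z=v(0)$. By (16), uniformly in $\lambda$,

$$
G^{1/2}|\nabla v|\le CG^{-1/2},\qquad |v(p)-v(0)|\le C+C\sum_{|\omega|\le|p|+1}G(\omega)^{-1}.
$$

Also $\sum_p m_2(p)\le C$, because $D\Lambda v=\mu_\lambda-e_0$. The sum of the error in (11) over $|p|>n$ therefore tends to zero uniformly in $\lambda$. Indeed, both series

$$
\sum_\omega\omega_+^{-7}G^{-1},\qquad \sum_\omega\omega_+^{-4}G^{-1/2}\le\frac12\sum_\omega\big(\omega_+^{-13/2}G^{-1}+\omega_+^{-3/2}\big)
$$

converge by (15). The entries with $|p|\le n$ are fixed linear functions of finitely many bounded numbers $v(p')-v(0)$. This proves the claim.

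Convergence in Lemma 3 is uniform on compact sets, since the $\mathcal R_\lambda$ are contractions. Apply it to $Y_\lambda-(\mathbb E\operatorname{Tr}Y_\lambda)\rho_0$, where $\rho_0$ is any non-random density matrix. We get

$$
\mathcal R_{D\lambda}\rho_0-\mu_\lambda\to0\quad\text{in }\mathcal B. \tag{17}
$$

It remains to pass to the Schrödinger picture. The antiunitary map $\Theta\Psi(x)=\Psi^*(\pi/2-x)$ preserves $\hat p$ and exchanges $\sin x$ with $\cos x$. Thus $\Theta\,\mathcal U_t\Theta^{-1}$ is the adjoint of the propagator with potential $U(\pi/2-x)$ and noise $f(t+\tau-\cdot\,)$.

This reversed noise has the same law as $f$. Hence $\Theta\rho(t)\Theta^{-1}$ equals $\mathbb E\,\mathcal P_t(\Theta\rho(0)\Theta^{-1})$, computed for the reflected potential. Since $\Theta$ commutes with $\mu_\lambda$, (17) gives

$$
\int_0^\infty e^{-js}\,[\rho(Ts)-u_{DTs}]\,ds\to0\qquad(T\to\infty)
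$$

in trace norm, for $j=1,2,\dots$. The bracket is bounded, and these exponentials span a dense subspace of $L^1(0,\infty)$. We may therefore replace $e^{-js}$ by the indicator of $[0,1]$. ∎

### 4.6 Bound on heating

We use a standard property of continued fractions [16]. If $n$ is a convergent denominator of $\alpha$, then any $n$ consecutive phases $\alpha\omega+1/4$ along an arm are at least $1/(2n)$ apart modulo 1. One of them has $\delta\le2/n$.

**Lemma 4.** *For every convergent denominator $n\ge2$ and every $t\ge0$,*

$$
\operatorname{Tr}\big[|\hat p|^5\rho(t)\big]\le C\Big(n^5+\frac t{n^2}\Big),\qquad \sum_p|p|^5u_t(p)\le C_N\Big(n^5+\frac t{n^2}\Big).
$$

*Proof.* Divide each arm into blocks of $n$ bonds. In every block except the first, mark one bond with the smallest $\delta$. The unmarked bonds of such a block satisfy $\sum\delta^{-2}\le Cn^2$. Put $G^\sharp=G$ on unmarked bonds. On marked bonds put $G^\sharp=C_0\omega^{-4}n^{-2}$, with an absolute constant $C_0$ large enough that $G^\sharp\ge G$.

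Define $Q$ to be zero from the centre through the first marked bond of each arm. Across each later bond, let it increase outwards by $\ell/G^\sharp$, where $\ell<2n$ is the number of steps from the preceding marked bond.

The flux $G\nabla Q$ equals $\ell$ on unmarked bonds and lies in $[0,\ell]$ on marked ones. Therefore $\Lambda Q\le1$. Also $|\Lambda Q|\le1$ except at the ends of marked bonds, where $|\Lambda Q|\le2n$. Of any two successive gaps between marked bonds, one has length at least $n/2$. It follows that

$$
cn^2|p|^5-Cn^7\le Q(p)\le Cn^2|p|^5, \tag{18}
$$

with constants independent of the model. The bound for $u_t$ follows from $\Lambda Q\le1$.

Now apply Lemma 2 to $Q$ with $z=0$. In the $j$th block, where $|p|\asymp jn$, the squares of the three errors in (11) sum to at most $Cj^{-6}$, $Cj^{-4}$ and $Cj^{-2}$, respectively. By (6),

$$
\mathbb E\|\mathcal L\tilde Q-D\Lambda Q\|\le C,\qquad\text{so}\qquad \mathbb E\langle\Psi(t)|\tilde Q(t)|\Psi(t)\rangle\le C(n^2+t).
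$$

The use of (10) for unbounded $Q$ is justified by truncation. Indeed, the inequality $\frac d{dt}\|\hat p_+^k\Psi\|\le C_k(1+|g|)\|\hat p_+^{k-1}\Psi\|$ shows that every Sobolev norm has all moments on bounded time intervals.

Finally, $\tilde Q-Q=O(n^2p_+^4)$. Hence the random variable

$$
\zeta=n^{-2}\big\|\hat p_+^{-9/4}(\tilde Q-Q)\hat p_+^{-9/4}\big\|
$$

satisfies $\mathbb E\zeta^{10}\le C\sum_pp_+^{-5}\le C$. For any $\eta>0$, the Hölder and Young inequalities give

$$
|\langle\Psi|\tilde Q-Q|\Psi\rangle|\le n^2\zeta\,\langle\Psi|\hat p_+^5|\Psi\rangle^{9/10}\le n^2\big(\eta\langle\Psi|\hat p_+^5|\Psi\rangle+C_\eta\zeta^{10}\big).
$$

Choose $\eta$ small and use (18). ∎

### 4.7 Trapping between weak bonds: proof of Theorem 2

Write $\alpha=P/q+\beta$, so that $|\beta|=1/(qR)$. Because $2N$ divides $P$, the number $P\omega$ is an integer on every bond. Therefore

$$
q\,\delta(\omega)\ge\|q(\alpha\omega+1/4)\|=\|1/4+\sigma\omega/R\|. \tag{19}
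$$

The right side vanishes at $\omega=-\sigma R/4$ and $\omega=3\sigma R/4$. Let $I$ be the interval between these points, and let $\pi_I$ be the uniform distribution on its sites. We first show that

$$
\|\mu_\lambda-\pi_I\|_1\le C_N\big[\theta+(\lambda R^7)^{-1}\big],\qquad\theta=(\lambda qR^6)^{1/3}. \tag{20}
$$

We may assume that both terms are small. Then $q/R=\theta^3(\lambda R^7)^{-1}$ is smaller still.

Inside $I$, at distance at least $\theta R$ from its ends, (19) gives $\delta\ge\theta/q$. By separation of the phases, any $q$ consecutive bonds there satisfy $\sum\delta^{-2}\le Cq^2\theta^{-2}$. The sum of $1/G$ along a path from $0$ within this shortened interval is thus at most $CqR^5\theta^{-2}$. By (16),

$$
0\le\mu_\lambda(0)-\mu_\lambda(p)\le C\lambda qR^5\theta^{-2}=C\theta/R
$$

throughout the shortened interval. Normalization now implies $\max\mu_\lambda\le C/R$.

Let $\omega_*$ be an endpoint of $I$. Then $q(1/4+\beta\omega_*)$ is an integer. Along any $q$ consecutive bonds of an arm, $P\omega$ runs through all residues modulo $q$. So each arm on that side has a bond with $|\omega-\omega_*|\le q$ and

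$$
\delta(\omega)=|\beta(\omega-\omega_*)|\le1/R .
$$

On this bond $G\le CR^{-6}$. By (16), the mass beyond it is at most $G\mu_\lambda(0)/\lambda\le C/(\lambda R^7)$.

The sites not yet considered lie within $\theta R+q$ of the ends of $I$. They carry mass at most $C_N(\theta+q/R)$. This proves (20).

Now let $\mathcal C$ be the average of $e^{t\Lambda}$ over $0\le t\le DT$, and put $\lambda_\pm=M^{\pm1/2}/(DT)$. By (5) and (20), both $\mu_{\lambda_\pm}$ lie within $C_NM^{-1/6}$ of $\pi_I$. The identity $\Lambda\mu_\lambda=\lambda(\mu_\lambda-e_0)$ gives

$$
\|\mathcal C(e_0-\mu_{\lambda_+})\|_1\le2M^{-1/2},\qquad\|\mathcal C\mu_{\lambda_-}-\mu_{\lambda_-}\|_1\le2M^{-1/2}.
$$

Since $\mathcal C$ is a contraction, $\|\mathcal Ce_0-\pi_I\|_1\le C_NM^{-1/6}$.

Apply Lemma 4 with the convergent denominator following $q$, which lies between $R/2$ and $R$. The fifth absolute moment of $\mathcal Ce_0$ is at most $C_NR^5$, and that of $T^{-1}\int_0^T\rho\,dt$ is at most $CR^5$. By Hölder's inequality, two distributions with such moments and $\ell^1$ distance $d$ have means differing by $O(Rd^{4/5})$.

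The mean of $\mathcal Ce_0$ is therefore within $C_NRM^{-2/15}$ of $\sigma R/4$. By Theorem 1, it differs from $J(T)$ by $o(R)$. ∎

### 4.8 Succession of reversals: proof of Theorem 3

Let $a_k$ be the partial quotients of $\alpha$ and $P_k/q_k$ its convergents. We use the relations [16]

$$
P_k=a_kP_{k-1}+P_{k-2},\qquad q_kP_{k-1}-P_kq_{k-1}=\operatorname{sgn}(q_k\alpha-P_k)=(-1)^k,\qquad R_k>a_{k+1}q_k .
$$

Suppose that $P_k\equiv0$ and $P_{k-1}\equiv\sigma\pmod{4N}$, with $\sigma=\pm1$. Then $q_k\sigma\equiv(-1)^k\pmod4$, so this convergent is resonant with sign $\sigma$.

Fix an integer $M$. Whatever $a_1,\dots,a_k$ may be, the next four quotients can produce a plateau of either sign:

1. Choose $a_{k+1}$ to be the product of the primes dividing $4N$ but not $P_{k-1}$. Since $P_k$ and $P_{k-1}$ are coprime, $P_{k+1}$ is then coprime to $4N$.
2. Choose $a_{k+2}\le4N$ so that $P_{k+2}\equiv\sigma\pmod{4N}$.
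3. Choose $a_{k+3}\le4N$ so that $P_{k+3}\equiv0\pmod{4N}$.
4. Choose $a_{k+4}=M^2$. Then the window (5) for $P_{k+3}/q_{k+3}$ is nonempty.

For $\alpha$ uniformly distributed in a unit interval, the conditional probability of $a_{k+1}=a$, given the earlier quotients, is at least $1/(3a^2)$ [16]. Divide the quotients into groups of eight. Each group has conditional probability at least $c(N,M)>0$ of producing a positive plateau followed by a negative one.

By the strong law for bounded martingale differences, such groups have positive lower frequency almost surely. This holds simultaneously for all integers $N$ and $M$. Almost every $\alpha$ also satisfies $q_k\le e^{Ck}$, and $\|j\alpha\|\ge c_\eta j^{-1-\eta}$ for every $\eta>0$ [16]. In particular, it satisfies (4).

Fix such an $\alpha$, and take $M$ so large that $C_NM^{-2/15}<1/16$. For the selected convergents, put $T_k=R_k^7/(DM)$. For all large $k$, Theorem 2 gives

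$$
\sigma J(T_k)\ge R_k/8=(DMT_k)^{1/7}/8 .
$$

Both signs occur infinitely often and $M$ is arbitrarily large, which proves statement 1. The times $T_k$ increase and satisfy $\log T_k\le Ck$, so the positive frequency proves statement 3.

Finally, the Diophantine bounds imply $q_{k+1}\le q_k^{1+o(1)}$. We can therefore use Lemma 4 with $n=T^{1/7+o(1)}$, which proves statement 2. ∎

## 5 Summary

For almost every delay, the fluctuating plane wave reverses the current on a disordered ring infinitely many times, at any nonzero driving strength and any strength of disorder. The reversals are caused by near-zeros of the interference factor $1+\sin\omega\tau$. They confine the momentum to a succession of asymmetric intervals, on which the current is close to $\pm R/4$.

The results make three qualitative conclusions of [5] exact at long times. Momentum-space diffusion governs the current, the disorder drops out, and stronger driving or broader noise brings the reversals earlier. The last dependence is given by the single time scale $1/(\varepsilon^2\Gamma)$.

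The theorems are asymptotic and concern the noise-averaged current on a finite ring. They do not locate the first reversal seen in the simulations of [5], and they do not cover rational values of $\hbar\tau/2\pi$. Extensions to an infinite disordered line and to individual noise realizations remain open.
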